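\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\text{-var}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Approximate Continuity Theorem]{An Approximate Continuity Theorem for
Gaussian Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution of a stochastic differential equation is in general not a
continuous function of the driving path. We prove that it is approximately
continuous at almost every path: a Gaussian process conditioned to stay
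$\eps$-close to a typical path $x$ converges, as a rough path, to the lift of
$x$. This covers fractional Brownian motion with $H>1/4$ and all the usual
norms, and it appears to be new even for Brownian motion. There are three
further results. First, the conclusion holds at every Cameron-Martin path, which
gives the conditional form of the Stroock-Varadhan support theorem for Gaussian
rough paths. Second, for Brownian motion it holds at every H\"older path of
exponent above $1/2$, and this exponent is sharp. Third, no general principle
lies behind it: Lebesgue's density theorem is false for Wiener measure with the
uniform norm, and for every fractional Brownian motion.
\end{abstract}

\maketitle

\section{Balls in Gaussian Path Space}

Let $X=(X^1,\dots,X^d)$ be a continuous centered Gaussian process on $[0,1]$,
started at zero, with independent components. Assume\footnote{We write
$x_{s,t}=x_t-x_s$, and $|x|_\beta$, $|x|_\infty$ for the $\beta$-H\"older and
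uniform norms. Constants $C,c>0$ may change from line to line. They never depend
on the radius $\eps$.} that $\E|X_{s,t}|^2\le C|t-s|^{2\alpha}$ for some
$\alpha\in(0,1]$. Let $\cH$ be the Cameron-Martin space, $\cK$ its closed unit
ball, and $\hat h$ the Wiener integral of $h\in\cH$. Fix $\beta\in(0,\alpha)$ and
let $\cW$ be the closure of $\cH$ under $|\cdot|_\beta$. The law $\mu$ of $X$ is
a Gaussian measure with full support on the separable Banach space $\cW$, and
$\cK$ is compact in $\cW$.

A norm $\|\cdot\|$ on $\cW$ is called \emph{admissible} if
\[
c|x|_{L^1}\le\|x\|\le C|x|_\beta
\quad\text{and}\quad
\|(\pm x^1,\dots,\pm x^d)\|=\|x\|
\]
for all choices of signs. The uniform norm and the $L^p$-norms are admissible.
For suitable $\beta$, so are the H\"older and fractional Sobolev norms of order
less than $\alpha$, and the $p$-variation norms with $p>1/\alpha$. We fix an
admissible norm and set, for $x\in\cW$ and $\eps>0$,
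\[
B(x,\eps)=\{z\in\cW:\|z-x\|\le\eps\},\qquad
\psi_x(\eps)=-\log\mu(B(x,\eps)),
\]
\[
\mu_{x,\eps}=\mu(\,\cdot\mid B(x,\eps)),\qquad
\bar\mu_\eps=\int\mu_{x,\eps}\,\mu(dx).
\]
Variance and covariance under $\mu_{x,\eps}$ are written $\Var_{x,\eps}$ and
$\Cov_{x,\eps}$.

A measurable map $F$ from $\cW$ to a metric space has the \emph{approximate
limit} $y$ at $x$ if
\[
\lim_{\eps\to0}\mu_{x,\eps}\big(\operatorname{dist}(F,y)>\eta\big)=0
\quad\text{for every }\eta>0 .
\]
This notion does not change when $F$ is modified on a null set. If $y=F(x)$, then
$F$ is \emph{approximately continuous} at $x$. In finite dimension every
measurable map is approximately continuous almost everywhere. On $\cW$ this is
false (Theorem \ref{ThmDensity}). Our main result, Theorem \ref{ThmMain}, is that
it remains true for the rough path lift of $X$.

A \emph{cylinder function} is a function $F(z)=f(z_{t_1},\dots,z_{t_n})$, where
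$f$ is $C^1$ and $f,\nabla f$ have polynomial growth. Its derivative in direction
$h$ is $D_hF$, and $|DF|=\sup_{h\in\cK}|D_hF|$. If a bounded Borel function $G$
has directional derivatives everywhere, with $|D_hG|\le C|h|_\cH$, then it lies
in the Malliavin space $\mathbb D^{1,2}$ and these are its Malliavin derivatives
\cite{ES,Bog}. The Gaussian Poincar\'e inequality and integration by parts then
apply to $G$.

We shall use four known facts. Gaussian measures are log-concave \cite{Bor}, so
$\psi_x(\eps)$ is convex in $(x,\eps)$. In particular
\begin{equation}\label{radius}
0\le\psi_x(\eps)-\psi_x(\eps')\le2\psi_x(\eps/2)\,(\eps'/\eps-1),
\qquad 0<\eps<\eps' .
\end{equation}
The Brascamp-Lieb inequality \cite{BL} gives, for cylinder functions,
\begin{equation}\label{BL}
\Var_{x,\eps}(F)\le\mu_{x,\eps}(|DF|^2).
\end{equation}
Maurey's argument \cite{Ma} gives, for $\nu=\mu$ or $\nu=\mu_{x,\eps}$, closed
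sets $G$ and $t>0$,
\begin{equation}\label{conc}
\nu(G)\,\nu\big(\cW\setminus(G+t\cK)\big)\le e^{-t^2/4}.
\end{equation}
Finally \cite{LS}, there is $K\ge1$ with
\begin{equation}\label{small}
\psi_0(\eps)\le K\eps^{-k},\qquad 0<\eps\le1,
\end{equation}
where $k=1/\alpha$ for the uniform norm and $k=1/(\alpha-\beta)$ in general. The
last three statements are derived in the appendix.

\section{A Poincar\'e Inequality for Ball Averages}

\begin{lemma}\label{LemShift}
Let $x\in\cW$, $h\in\cH$ and $\eps>0$. For Borel functions $f\ge0$,
\begin{equation}\label{shift}
\mu_{x+h,\eps}(f)\le e^{|h|_\cH^2/2}\,\mu_{x,\eps}\big(f(\cdot+h)^2\big)^{1/2},
\qquad
\psi_{x+h}(\eps)\le2\psi_x(\eps)+|h|_\cH^2 .
\end{equation}
For cylinder functions $F$,
\begin{equation}\label{deriv}
\frac{d}{dt}\Big|_{t=0}\mu_{x+th,\eps}(F)
=\mu_{x,\eps}(D_hF)-\Cov_{x,\eps}(F,\hat h),
\qquad
\Var_{x,\eps}(\hat h)\le|h|_\cH^2 .
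\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda(t)=\log\mu_{x,\eps}(e^{-t\hat h})$. By the Cameron-Martin formula,
\begin{align*}
\mu_{x+th,\eps}(f)&=\mu_{x,\eps}\big(f(\cdot+th)\,e^{-t\hat h-\Lambda(t)}\big),\\
\Lambda(t)&=\tfrac12t^2|h|_\cH^2-\psi_{x+th}(\eps)+\psi_x(\eps).
\end{align*}
Since $\mu_{x,\eps}$ has a bounded density with respect to $\mu$, the first
identity with $f=F$ may be differentiated in $t$. This gives the formula in
\eqref{deriv}. The second identity and the convexity of $\psi$ give
$\Lambda''\le|h|_\cH^2$. At $t=0$ this is the variance bound. It also implies
$\Lambda(2)-2\Lambda(1)\le|h|_\cH^2$, and the first estimate in \eqref{shift}
follows by Cauchy-Schwarz. For the second one, write $B=B(x,\eps)$ and note that
\[
\mu(B)=\int_{B+h}e^{\hat h-|h|_\cH^2/2}\,d\mu\le e^{|h|_\cH^2/2}\mu(B+h)^{1/2}.
\qedhere
\]
\end{proof}

The mixture $\bar\mu_\eps$ need not be log-concave, and we shall see that it can
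become singular to $\mu$ as $\eps\to0$. It still satisfies a Poincar\'e
inequality with a universal constant.

\begin{theorem}\label{ThmPoincare}
Let $\nu$ be one of the measures $\mu$, $\mu_{0,\eps}$, $\bar\mu_\eps$. Then
$\nu\ll\mu$, and $\nu$ is invariant under sign changes of the components. Every
cylinder function $F$ has all moments under $\nu$, and for $r=2,4,8,\dots$
\begin{equation}\label{poincare}
\|F-\nu(F)\|_{L^r(\nu)}\le C_r\big\||DF|\big\|_{L^r(\nu)},
\end{equation}
where $C_r$ depends only on $r$.
\end{theorem}

\begin{proof}
Absolute continuity is clear, and the invariance is inherited from $\mu$ and from
the norm. Suppose first that $F$ and $|DF|$ are bounded. We claim that
\begin{equation}\label{five}
\Var_\nu(F)\le5\,\nu(|DF|^2).
\end{equation}
By \eqref{BL}, only $\nu=\bar\mu_\eps$ needs a proof. Put $G(x)=\mu_{x,\eps}(F)$.
From \eqref{deriv} and \eqref{BL},
\[
|D_hG(x)|\le2\,\mu_{x,\eps}(|DF|^2)^{1/2}\,|h|_\cH .
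\]
The Gaussian Poincar\'e inequality therefore gives
$\Var_\mu(G)\le4\bar\mu_\eps(|DF|^2)$. Together with
\[
\Var_{\bar\mu_\eps}(F)=\int\Var_{x,\eps}(F)\,\mu(dx)+\Var_\mu(G)
\]
and \eqref{BL}, this proves \eqref{five}.

Now assume $\nu(F)=0$ and $r\ge4$. Applying \eqref{five} to $F^{r/2}$ and using
H\"older's inequality, we get
\[
\|F\|_{L^r}^r\le\|F\|_{L^{r/2}}^r
+\tfrac54r^2\|F\|_{L^r}^{r-2}\big\||DF|\big\|_{L^r}^2 .
\]
Divide by $\|F\|_{L^r}^{r-2}$, and \eqref{poincare} follows by induction. Odd,
bounded, $1$-Lipschitz truncations of a coordinate $z^i_t$ have mean zero. By
\eqref{poincare} and Fatou's lemma, the coordinates have all moments. A smooth
cut-off then extends \eqref{poincare} to all cylinder functions.
\end{proof}

The next lemma passes from averages over the center to almost every center. Call
$x$ \emph{regular} if $\sup_{\eps\le1}\eps^k\psi_x(\eps)<\infty$. The origin is
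regular by \eqref{small}.

\begin{lemma}\label{LemAE}
For $0<\eps\le1$,
\begin{equation}\label{random}
\mu\big(x:\psi_x(2\eps)>10K\eps^{-k}\big)\le\exp(-\eps^{-k}),
\end{equation}
and almost every $x$ is regular. Moreover, let $\kappa>0$ and let $f\ge0$ be a
Borel function on $\cW^2$ with
\[
\iint f(x,z)^r\,\mu_{x,\eps}(dz)\,\mu(dx)\le C_r\,\eps^{2\kappa r},
\qquad 0<\eps\le1,\quad 1\le r<\infty .
\]
Then, for almost every $x$,
\[
\int f(x,z)^r\,\mu_{x,\eps}(dz)\le C(x,r)\,\eps^{\kappa r},
\qquad 0<\eps\le1,\quad 1\le r<\infty .
\]
\end{lemma}

\begin{proof}
Take $t^2=8K\eps^{-k}$. By \eqref{conc} and \eqref{small}, the complement of
$B(0,\eps)+t\cK$ has measure at most $\exp(-\eps^{-k})$. If $x\in B(0,\eps)+h$
with $|h|_\cH\le t$, then $B(x,2\eps)\supset B(h,\eps)$, and \eqref{shift} gives
$\psi_x(2\eps)\le2\psi_0(\eps)+t^2$. This proves \eqref{random}.\footnote{Sharper
results on balls with random centers are due to Dereich \cite{De}.} Regularity
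follows from the Borel-Cantelli lemma along dyadic radii and the monotonicity of
$\psi_x$.

Set $\eps_j=j^{-1/k}$. If $r$ is an integer with $\kappa r>k$, then
\[
\sum_j\eps_j^{-\kappa r}\int f(x,z)^r\,\mu_{x,\eps_j}(dz)
\]
is $\mu$-integrable in $x$, hence finite almost everywhere. This gives the claim
for the radii $\eps_j$. Since $\eps_j/\eps_{j+1}-1\le1/j$, the estimate
\eqref{radius} shows that $\psi_x(\eps_{j+1})-\psi_x(\eps_j)$ is bounded in $j$
when $x$ is regular. Hence $\mu_{x,\eps}\le C(x)\mu_{x,\eps_j}$ for
$\eps_{j+1}\le\eps\le\eps_j$, and the claim holds for all radii. The remaining
values of $r$ are covered by Jensen's inequality.
\end{proof}

\section{An Approximate Continuity Theorem}

In this section we assume that $\alpha>1/4$ and that, for some $q\ge1$ with
$\alpha+1/q>1$,
\begin{equation}\tag{V}\label{V}
|h|_{q\var;[s,t]}\le C|t-s|^\alpha|h|_\cH,
\qquad h\in\cH,\quad 0\le s<t\le1 .
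\end{equation}
By the variation embedding of Friz and Victoir \cite[Theorems 1 and 2]{FV06},
this holds whenever $\cH$ is continuously embedded in $W^{\delta,2}$ for some
$\delta\in(3/4,1]$, with $\alpha=\delta-1/2$ and $q=1/\delta$. In particular it
holds for Brownian motion and, by \cite[Theorem 3]{FV06}, for fractional Brownian
motion with $1/4<H<1/2$. For $H>1/2$ one has $\cH\subset W^{1,2}$. Condition
\eqref{V} is the one used by Gassiat and Klose \cite{GK} to construct Gaussian
rough paths.

Fix $b$ with $\max(1/4,1-1/q)<b<\alpha$. For a Lipschitz path $x$ and a word $w$
in the letters $1,\dots,d$, let $S(x)^w_{s,t}$ be the corresponding iterated
integral over $[s,t]$. For families $\mathbf x=(\mathbf x^w_{s,t})$ we use the
inhomogeneous rough path norm
\[
|\mathbf x|_b=\max_{1\le|w|\le3}\ \sup_{s<t}
\frac{|\mathbf x^w_{s,t}|}{|t-s|^{b|w|}} .
\]
Let $x^n$ be the piecewise linear interpolation of $x\in\cW$ on the grid
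$2^{-n}\mathbb Z$. The \emph{lift} of $x$ is
\[
\bX(x)=\lim_{n\to\infty}S(x^n),
\]
whenever this limit exists in $|\cdot|_b$. It is the usual enhanced Gaussian
process of \cite{CQ,FV10,GK}.

Choose $\lambda<1$ so close to $1$ that $a=\lambda\alpha$ and $q'=q/\lambda$
satisfy $a>b$ and $b+1/q'>1$. Put $\gamma=(1-\lambda)\alpha$ and
\[
[g]=\sup_{s<t}\,|t-s|^{-a}\,|g|_{q'\var;[s,t]} .
\]
The interpolation $h^n$ obeys the same bound \eqref{V} as $h$, up to a factor
$3$. Indeed, between grid points its $q$-variation is attained on the grid, and
inside a cell it is linear. Also $|h-h^n|_\infty\le C2^{-n\alpha}|h|_\cH$. Since
$|g|_{q'\var}\le|g|_{q\var}^\lambda(2|g|_\infty)^{1-\lambda}$, we obtain
\begin{equation}\label{approx}
[h^n]\le C|h|_\cH,\qquad[h-h^n]\le C2^{-n\gamma}|h|_\cH .
\end{equation}

For Lipschitz paths $x$ and $g$ one has
\begin{equation}\label{Dsig}
\frac{d}{d\theta}\Big|_{\theta=0}S(x+\theta g)^w_{s,t}
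=\sum_{w=w'iw''}\int_s^tS(x)^{w'}_{s,u}\,S(x)^{w''}_{u,t}\,dg^i_u ,
\end{equation}
where the empty word has coefficient $1$. Integrating this in $\theta$, level by
level, and using Young's inequality gives the standard translation estimate
\begin{equation}\label{transl}
|S(x+g)-S(y+g')|_b\le CM^2\big(|S(x)-S(y)|_b+[g-g']\big),
\end{equation}
where $M\ge1$ bounds $|S(x)|_b$, $|S(y)|_b$, $[g]$ and $[g']$; see
\cite[Section 9.4]{FV10}. By \eqref{approx} and \eqref{transl}, if $\bX(x)$
exists then so does $\bX(x+h)$, for every $h\in\cH$. It equals the Young
translate $T_h\bX(x)$.

\begin{theorem}\label{ThmWZ}
Assume \eqref{V}, and let $Z$ have law $\mu$, $\mu_{0,\eps}$ or $\bar\mu_\eps$.
Then $\bX(Z)$ exists almost surely, and for all $r<\infty$
\[
\big\||\bX(Z)|_b\big\|_{L^r}\le C_r,\qquad
\big\||\bX(Z)-S(Z^n)|_b\big\|_{L^r}\le C_r2^{-n\gamma},
\]
with constants independent of $n$ and $\eps$.
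\end{theorem}

\begin{proof}
For $\theta\in[0,1]$ define a linear map by
\[
L_\theta z=z^n+\theta\,2^{n\gamma}(z^{n+1}-z^n).
\]
It commutes with sign changes, and $[L_\theta h]\le C|h|_\cH$ by \eqref{approx}.
Write $U^w_{s,t}=S(L_\theta Z)^w_{s,t}$. This is a cylinder function of $Z$.
Choose $a=b_0>b_1>b_2>b_3=b$ and put
\[
N_m=\max_{|w|=m}\ \sup_{s<t}\,|t-s|^{-mb_m}|U^w_{s,t}|,\qquad m=1,2,3 .
\]
We show by induction on $m$ that the moments of $N_m$ are bounded uniformly in
$n$, $\theta$ and $\eps$.

Let $|w|=m$, $\sigma=b_{m-1}$ and $R=(1+\sum_{j<m}N_j)^2$. The derivative
$D_hU^w_{s,t}$ is given by \eqref{Dsig} with $x=L_\theta Z$ and $g=L_\theta h$. By
Chen's identity, each integrand $u\mapsto U^{w'}_{s,u}U^{w''}_{u,t}$ has supremum
and $1/\sigma$-variation on $[s,t]$ at most $CR|t-s|^{(m-1)\sigma}$. Since
$\sigma+1/q'>1$, Young's inequality yields
\[
|DU^w_{s,t}|\le CR\,|t-s|^{(m-1)\sigma+a}\le CR\,|t-s|^{m\sigma}.
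\]
By sign invariance, the mean of $U^w_{s,t}$ is zero unless $w=ii$. In that case
it equals $\frac12\E(U^i_{s,t})^2$, which is at most $C|t-s|^{2a}$ by the case
$m=1$. Theorem \ref{ThmPoincare} and the induction hypothesis now give
\[
\|U^w_{s,t}\|_{L^r}\le C_r|t-s|^{m\sigma}
\]
for all $r$. The corresponding bounds on the lower levels are already known.
Kolmogorov's criterion in the step-$m$ nilpotent group, in the form of
\cite[Theorem 2 and Remark 3]{FV06}, bounds the moments of $N_m$. This completes
the induction.

The function $P(\theta)=S(L_\theta Z)$ is a polynomial of degree at most $3$ with
values in a normed space. By Lagrange interpolation,
\[
\sup_{\theta\in[0,1]}|P'(\theta)|_b\le C\max_{0\le j\le3}|P(j/3)|_b ,
\]
and the right side has bounded moments. Since
$S(Z^{n+1})-S(Z^n)=P(2^{-n\gamma})-P(0)$, we conclude that
\[
\big\||S(Z^{n+1})-S(Z^n)|_b\big\|_{L^r}\le C_r2^{-n\gamma}.
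\]
Summation over $n$ finishes the proof.
\end{proof}

\begin{theorem}\label{ThmMain}
Assume \eqref{V} and let $\|\cdot\|$ be any admissible norm. There are $\kappa>0$
and a set $\cL\subset\cW$ with
\[
\mu(\cL)=1,\qquad 0\in\cL,\qquad\cL+\cH=\cL,
\]
such that for every $x\in\cL$ the lift $\bX(x)$ exists and
\begin{equation}\label{main}
\frac1{\mu(B(x,\eps))}\int_{B(x,\eps)}|\bX(z)-\bX(x)|_b^r\,\mu(dz)
\le C(x,r)\,\eps^{\kappa r}
\end{equation}
for all $0<\eps\le1$ and $1\le r<\infty$. In particular, $\bX$ is approximately
continuous at almost every path and at every Cameron-Martin path.
\end{theorem}

\begin{proof}
Let $X$ have law $\mu$ and, given $X$, let $Z$ have law $\mu_{X,\eps}$. Then $Z$
has law $\bar\mu_\eps$, so Theorem \ref{ThmWZ} applies to both paths. We have
$|Z-X|_{L^1}\le C\eps$. For paths started at zero,
\[
|y|_\infty\le C|y|_{L^1}^{b/(1+b)}|y|_b^{1/(1+b)},
\]
and so all $L^r$-norms of $|Z-X|_\infty$ are $O(\eps^{b/(1+b)})$. The Lipschitz
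constant of $y^n$ is at most $2^{n+1}|y|_\infty$. Therefore
\[
|S(Z^n)-S(X^n)|_b\le C8^n\,|Z-X|_\infty\,(1+|X|_\infty+|Z|_\infty)^2 .
\]
The triangle inequality and Theorem \ref{ThmWZ} give
\[
\big\||\bX(Z)-\bX(X)|_b\big\|_{L^r}
\le C_r\big(2^{-n\gamma}+8^n\eps^{b/(1+b)}\big).
\]
Choosing $n$ to balance the two terms, we obtain
\begin{equation}\label{averaged}
\big\||\bX(Z)-\bX(X)|_b\big\|_{L^r}\le C_r\,\eps^{2\kappa},
\qquad 2\kappa=\frac{b\gamma}{(1+b)(3+\gamma)} .
\end{equation}

Let $\cL$ be the set of all $x$ for which $\bX(x)$ exists and \eqref{main} holds.
By \eqref{averaged} and Lemma \ref{LemAE}, it has full measure. The proof of
\eqref{averaged} also works with $X$ replaced by $0$ and $Z$ of law
$\mu_{0,\eps}$. Hence $0\in\cL$.

Finally, let $x\in\cL$ and $h\in\cH$, and put $\Delta(z)=|\bX(z)-\bX(x)|_b$.
Passing to the limit in \eqref{transl} gives
\[
|\bX(z+h)-\bX(x+h)|_b\le C(x,h)\big(\Delta(z)+\Delta(z)^3\big).
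\]
By \eqref{shift},
\[
\mu_{x+h,\eps}\big(|\bX-\bX(x+h)|_b^r\big)
\le C\,\mu_{x,\eps}\big((\Delta+\Delta^3)^{2r}\big)^{1/2}\le C\eps^{\kappa r},
\]
with $C$ depending on $x$, $h$ and $r$. Thus $x+h\in\cL$.
\end{proof}

Let $V_0,\dots,V_d$ be smooth vector fields, bounded with all derivatives. Let
$Y(x)$ be the solution of
\begin{equation}\label{RDE}
dY=V_0(Y)\,dt+\sum_{i=1}^dV_i(Y)\,d\bX^i(x),\qquad Y_0=y_0 .
\end{equation}
For Brownian motion this is a version of the Stratonovich solution. For $h\in\cH$,
$Y(h)$ solves the Young equation driven by $h$.

\begin{corollary}\label{CorRDE}
For every $x\in\cL$ and $1\le r<\infty$,
\[
\lim_{\eps\to0}\E\Big(|Y(X)-Y(x)|_b^r\ \Big|\ \|X-x\|\le\eps\Big)=0 .
\]
In particular, $Y(x)$ is the limit of the averages of $Y$ over the balls
$B(x,\eps)$.
\end{corollary}

\begin{proof}
The solution depends continuously on the rough path, and its H\"older norm grows
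at most polynomially in $|\bX|_b$; see \cite{L98} and \cite[Chapters 10 and
12]{FV10}. So \eqref{main} gives both convergence in probability and uniform
integrability.
\end{proof}

\begin{remark}
For Brownian motion, the uniform norm and a smooth center, convergence in
conditional probability is the theorem of Stroock and Varadhan \cite{SV} from
which they deduce the support of a diffusion. It was strengthened to H\"older
topology by Ben Arous, Gradinaru and Ledoux \cite{BGL}, and to rough path
topology by Friz, Lyons and Stroock \cite{FLS}. These proofs use stochastic
calculus, and the centers they treat form a null set. For fractional Brownian
motion and other Gaussian rough paths the support is known
\cite[Chapter 15]{FV10}, but we know of no earlier proof of the conditional
statement. Nor do we know of an earlier statement at typical centers, even for
Brownian L\'evy area.
\end{remark}

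\begin{remark}
Lyons \cite{L91} showed that L\'evy's area has no continuous extension to a Banach
space of paths which carries Wiener measure. Corollary \ref{CorRDE} describes
what survives. The almost surely defined solution of \eqref{RDE} has a
distinguished version, obtained by averaging over balls and with no reference to
an approximation scheme. This one version agrees with the stochastic solution
almost everywhere and with the Young solution on $\cH$. Some restriction on the
norm is needed: by Sugita \cite{Su}, the approximate limit of L\'evy's area at
the origin depends on the choice of measurable norm.
\end{remark}

\begin{remark}
The induction in the proof of Theorem \ref{ThmWZ}, which combines \eqref{V} with
a Poincar\'e inequality, is that of Gassiat and Klose \cite{GK} for the Gaussian
measure $\mu$. Log-concavity was used by Harg\'e \cite{Ha} to study approximate
limits on Wiener space. The additional ingredient here is the Poincar\'e
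inequality for $\bar\mu_\eps$. A ball around a typical path has no symmetry, but
averaging over the center restores it. We have not tried to optimize $\kappa$.
\end{remark}

\section{Beyond the Cameron-Martin Space}

In this section $X$ is Brownian motion and $\|\cdot\|$ is the uniform norm. Thus
$\alpha=1/2$, $k=2$, and \eqref{V} holds with $q=1$. We use the continuity of
Young translation $(\mathbf x,g)\mapsto T_g\mathbf x$ on the product of
$p$-variation rough paths and $q$-variation paths, for $1/p+1/q>1$ and $q\le p$
\cite[Section 9.4]{FV10}.

\begin{theorem}\label{ThmYoung}
There is a set $\cL_0$ of full measure, containing $0$, with the following
property. Let $x\in\cL_0$, and let $g$ be H\"older continuous of exponent
$\delta>1/2$ with $g_0=0$. Then $\bX$ has the approximate limit $T_g\bX(x)$ at
$x+g$, in $p$-variation for every $p\in(2,3)$. In particular, the Stratonovich
solution of \eqref{RDE} has at $g$ the Young solution as its approximate limit,
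in uniform topology.

If $d\ge2$, there is a $1/2$-H\"older path at which L\'evy's area has no
approximate limit.
\end{theorem}

\begin{proof}
Let $\cL_0$ consist of the regular paths which lie in the set $\cL$ of Theorem
\ref{ThmMain} for every rational $b\in(1/3,1/2)$. Fix $x\in\cL_0$ and $g$;
constants may depend on both. We may assume $\delta<1$. Since $1/\delta-1<1$, we
can choose $\tau\in(0,1)$ with
\[
(1+\tau)(1/\delta-1)\le1-\tau/2 .
\]
Choose $q$ with $\max(1/\delta,2-\tau/2)<q<2$. Then choose a rational
$b\in(1/3,1/2)$ with $b+1/q>1$ and $b>1/p$.

For small $\eps$ put $\eta=\eps^{1+\tau}$ and $\Lambda=\eps^{-2+\tau}$. Let $h$ be
a dyadic interpolation of $g$, with mesh of order $\eta^{1/\delta}$, such that
$\|g-h\|\le\eta$. Then
\[
|h|_\cH^2\le C\eta^{2-2/\delta}\le C\Lambda ,
\]
and $h\to g$ in $q$-variation as $\eps\to0$. We have
\[
B(x+h,\eps-\eta)\subset B(x+g,\eps)\subset B(x+h,\eps+\eta).
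\]
By \eqref{shift} and the regularity of $x$, $\psi_{x+h}(\eps/4)\le C\eps^{-2}$. So
\eqref{radius} gives
\[
\psi_{x+h}(\eps-\eta)-\psi_{x+h}(\eps+\eta)\le C\eps^{-2}\eta/\eps=C\Lambda .
\]
Hence $\mu_{x+g,\eps}\le e^{C\Lambda}\mu_{x+h,\eps+\eta}$. Using \eqref{shift}
once more, we find $C_0$ such that
\begin{equation}\label{compare}
\mu_{x+g,\eps}(E+h)\le e^{C_0\Lambda}\,\mu_{x,\eps+\eta}(E)^{1/2}
\end{equation}
for all Borel sets $E$.

By Theorem \ref{ThmMain} there is a compact set $G\subset B(x,\eps+\eta)$, with
$\mu_{x,\eps+\eta}(G)\ge1/2$, on which the lift exists and satisfies
$|\bX(z)-\bX(x)|_b\le C\eps^\kappa$. Take $t^2=8(C_0+1)\Lambda$ and
$E=\cW\setminus(G+t\cK)$. By \eqref{conc} and \eqref{compare},
$\mu_{x+g,\eps}(E+h)\le\sqrt2\,e^{-\Lambda}$. So, with probability tending to one,
a path $Z$ of law $\mu_{x+g,\eps}$ can be written as
\[
Z=z+h+f,\qquad z\in G,\quad|f|_\cH\le t .
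\]
For such a decomposition,
\[
\|f\|\le\|Z-x-g\|+\|g-h\|+\|z-x\|\le4\eps .
\]
Since $|f|_{1\var}\le|f|_\cH$, it follows that
\[
|f|_{q\var}^q\le(8\eps)^{q-1}t\le C\eps^{q-2+\tau/2}\to0 .
\]
Now $\bX(Z)=T_{h+f}\bX(z)$. Here $h+f\to g$ in $q$-variation and
$\bX(z)\to\bX(x)$ in $1/b$-variation, uniformly over all such decompositions.
Continuity of translation proves the first assertion. The statement about
\eqref{RDE} is the case $x=0$, combined with the universal limit theorem.

For the last assertion, identify the first two coordinates with $\mathbb C$, and
let $A$ be their L\'evy area over $[0,1]$. For integers $n_j\ge1$ with
$n_{j+1}\ge4n_j$ put
\[
g^{(j)}_t=\sum_{l\le j}n_l^{-1/2}\big(e^{2\pi in_lt}-1\big),\qquad
g=\lim_{j\to\infty}g^{(j)} .
\]
The lacunary series $g$ is $1/2$-H\"older, and $A(g^{(j)})=\pi j$. Suppose that
$n_1,\dots,n_j$ have been chosen. Since $g^{(j)}\in\cH$, Theorem \ref{ThmMain}
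gives $\eps_j\le1/j$ such that
\begin{equation}\label{diverge}
\mu_{y,\eps_j}\big(|A-\pi j|>1\big)<1/j
\end{equation}
for $y=g^{(j)}$. The function $\psi_{g^{(j)}}$ is continuous, so
$\mu_{y,\eps_j}\to\mu_{g^{(j)},\eps_j}$ in total variation as
$\|y-g^{(j)}\|\to0$. Hence \eqref{diverge} holds whenever
$\|y-g^{(j)}\|\le\eta_j$, for some $\eta_j>0$. We require all later frequencies to
satisfy $2n_l^{-1/2}\le2^{j-l}\eta_j$. Then \eqref{diverge} holds with $y=g$ for
every $j$, and $A$ has no approximate limit at $g$.
\end{proof}

\begin{remark}
For $g\notin\cH$ the law of $X+g$ is singular to Wiener measure, so the usual
reduction to the origin by Girsanov's formula is not available. Theorem
\ref{ThmYoung} parallels the theorem of Kusuoka \cite{Ku}, explained by rough
paths in \cite[Remark 1]{FV06}, that the It\^o map has a version which is
differentiable in the directions $W^{\delta,2}$, $\delta>1/2$. Our proof needs the
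H\"older norm of $g$, and we do not know if every path in $W^{\delta,2}$ is a
point of approximate continuity.
\end{remark}

\section{Density Points for fBM}

Now let $X$ be fractional Brownian motion with any Hurst parameter $H\in(0,1)$, in
any dimension $d\ge1$, and let $\|\cdot\|$ be the uniform norm. Thus $\alpha=H$
and $k=1/H$. Condition \eqref{V} is not used.

\begin{theorem}\label{ThmDensity}
There is a functional $F$ in the second Wiener chaos such that, for almost every
$x$ and every $L>0$,
\[
\lim_{\eps\to0}\mu_{x,\eps}(F>-L)=0 .
\]
Consequently there are compact sets $M$, of measure arbitrarily close to one,
with
\[
\lim_{\eps\to0}\frac{\mu(M\cap B(x,\eps))}{\mu(B(x,\eps))}=0
\qquad\text{for almost every }x .
\]
\end{theorem}

\begin{proof}
Let $\eps\le1$. As before, let $Z$ have law $\mu_{X,\eps}$ given $X$. The idea is
that $Z$ has too little quadratic variation on the time scale $\eps^{1/H}$.

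\emph{One increment.} Let $\xi(z)=z^1_{s,t}$, and let $h\in\cH$ be such that
$\hat h=\xi$. Put
\[
\Delta=\E\,\xi(X)^2-\E\,\xi(Z)^2,\qquad m=\E\,\xi(Z-X)^2\le4\eps^2 .
\]
We claim that $\Delta\ge0$, and that for every $\eta>0$ there is $c(\eta)>0$ with
\begin{equation}\label{gap}
m\ge\eta\eps^2\quad\Longrightarrow\quad\Delta\ge c(\eta)\eps^2 .
\end{equation}
Define $u(x)=\mu_{x,\eps}(\xi)-\xi(x)$ and $v(x)=\Var_{x,\eps}(\xi)$. The function
$u$ is odd, $|u|\le2\eps$, and $v\le4\eps^2$. By \eqref{deriv},
$D_gu(x)=-\Cov_{x,\eps}(\xi,\hat g)$ for all $g\in\cH$. Therefore
\[
|Du|^2\le v,\qquad D_hu=-v .
\]
Gaussian integration by parts gives $\E[\xi(X)u(X)]=-\E v$. Since
$\E\,\xi(Z)^2=\E(\xi(X)+u(X))^2+\E v$, we find
\[
\Delta=\E v-\E u^2,\qquad m=\E v+\E u^2 .
\]
Let $u_1$ be the projection of $u$ on the first chaos. As $\E u=0$, the chaos
expansion gives $\E|Du|^2\ge\E u_1^2+2\E(u-u_1)^2$. Hence
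\begin{equation}\label{deficit}
\Delta\ge\E|Du|^2-\E u^2\ge\E(u-u_1)^2\ge\E\big(|u_1|-2\eps\big)_+^2 .
\end{equation}
In particular $\Delta\ge0$, and $m=\Delta+2\E u^2\le3\Delta+2\E u_1^2$. Suppose
$m\ge\eta\eps^2$. Then either $\Delta\ge\eta\eps^2/6$, or the Gaussian variable
$u_1$ has variance at least $\eta\eps^2/4$. In the second case the last term of
\eqref{deficit} is at least $c(\eta)\eps^2$. This proves \eqref{gap}.

\emph{The mean of the quadratic variation.} For $N$ a power of $2$, let
$\xi_i(z)=z^1_{(i-1)/N,\,i/N}$ and
\[
Q_N=\frac1N\sum_{i=1}^N\big(N^{2H}\xi_i^2-1\big).
\]
Then $\E Q_N(X)=0$, and $\E Q_N(Z)\le0$ by the first step. Let $N(\eps)$ be the
smallest power of $2$ with $N^{-H}\le\eps$. We claim that
\begin{equation}\label{mean}
\E Q_{N(\eps)}(Z)\le-c .
\end{equation}
Write $N=N(\eps)$, so that $N^{-H}\le\eps\le2N^{-H}$. By the moving average
representation of fractional Brownian motion, each $\xi_i(X)$ has conditional
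variance at least $cN^{-2H}$ given the earlier ones. So the joint density of
$\xi_1(X),\dots,\xi_N(X)$ is at most $(CN^H)^N$. A ball of radius $\rho\sqrt N$ in
$\mathbb R^N$ has volume at most $(C\rho)^N$. Hence, for all $x$ and $\eta>0$,
\[
\mu\Big(z:\sum_i\xi_i(z-x)^2\le\eta N\eps^2\Big)\le(C\sqrt\eta)^N .
\]
By \eqref{random}, $\mu(B(x,\eps))\ge e^{-CN}$ for all $x$ in a set of measure at
least $1/2$. Fix $\eta$ small, independently of $\eps$. For these $x$, the event
above then has $\mu_{x,\eps}$-probability at most $1/2$. Thus
\[
\sum_i\E\,\xi_i(Z-X)^2\ge\eta N\eps^2/4 .
\]
Each term is at most $4\eps^2$, so at least $\eta N/32$ terms are at least
$\eta\eps^2/8$. Apply \eqref{gap} to these increments, and $\Delta\ge0$ to the
others. This gives \eqref{mean}.

\emph{The fluctuations.} The correlation of $\xi_i(X)$ and $\xi_j(X)$ is at most
$C|i-j|^{2H-2}$ in absolute value, and it vanishes if $H=1/2$ and $i\ne j$. So the
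correlation matrix has operator norm at most $CN^{1-2\tau}$, where
$\tau=\min(1/2,1-H)$. It follows that
\[
|DQ_N|\le CN^{-\tau}\Big(\frac1N\sum_iN^{2H}\xi_i^2\Big)^{1/2}.
\]
Theorem \ref{ThmPoincare}, applied first to the $\xi_i$ and then to $Q_N$, gives
\begin{equation}\label{fluct}
\|Q_N(X)\|_{L^r}+\|Q_N(Z)-\E Q_N(Z)\|_{L^r}\le C_rN^{-\tau}
\end{equation}
for all $N$ and $\eps$.

\emph{Conclusion.} Define
\[
F=\sum_{N=1,2,4,\dots}N^{\tau/2}\,Q_N .
\]
By \eqref{fluct} the series converges in $L^2(\mu)$ and $\mu$-almost surely, hence
also $\bar\mu_\eps$-almost surely. Its sum lies in the second chaos. All the means
$\E Q_N(Z)$ are non-positive, so \eqref{mean} and \eqref{fluct} give
\[
F(Z)\le R-c\,N(\eps)^{\tau/2},\qquad\|R\|_{L^r}\le C_r .
\]
By Markov's inequality, $\bar\mu_\eps(F>-L)$ tends to zero faster than any power
of $\eps$. Lemma \ref{LemAE}, with $f(x,z)=1_{\{F(z)>-L\}}$ and $L\in\mathbb N$,
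proves the first assertion. For the second, take compact subsets of $\{F>-L\}$
with $L$ large.
\end{proof}

\begin{remark}
Preiss \cite{Pr} constructed a Gaussian measure on a Hilbert space for which the
density theorem fails, and Preiss, Riss and Ti\v ser \cite{PRT} constructed one
for which it fails uniformly. Ti\v ser \cite{Ti} proved a differentiation theorem
when the eigenvalues of the covariance decay fast enough. These results concern
Hilbert norms and specially chosen covariances. We are not aware of an earlier
answer for classical Wiener space with the uniform norm, which is the case $H=1/2$
of Theorem \ref{ThmDensity}.
\end{remark}

\begin{remark}
For $H>1/4$, both $F$ and L\'evy's area belong to the second chaos. The area is
approximately continuous almost everywhere, and $F$ almost nowhere. So Theorem
\ref{ThmMain} cannot be deduced from integrability or Malliavin smoothness alone.
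What separates the two functionals is the symmetry under sign changes, which
forces the mean of the area under $\bar\mu_\eps$ to vanish.
\end{remark}

\section{Appendix}

The references give \eqref{BL}, \eqref{conc} and \eqref{small} in other forms,
partly in finite dimension. Here are the short deductions.

\medskip\noindent
Step 1: Proof of \eqref{BL}. Write $F=f(\ell_1,\dots,\ell_n)$, where the
$\ell_i=\hat e_i$ are linear combinations of point evaluations and the $e_i$ are
orthonormal in $\cH$. Under $\mu$ we have $z=\sum_i\ell_i(z)e_i+z'$, where $z'$ is
independent of the $\ell_i$ and has a Gaussian law $\mu'$. Under $\mu_{x,\eps}$,
the vector $(\ell_i)$ therefore has a density proportional to
\[
e^{-|u|^2/2}\,\mu'\Big(B(x,\eps)-\sum_iu_ie_i\Big).
\]
The second factor is log-concave in $u$ by \cite{Bor}. For such a density the
Brascamp-Lieb inequality \cite{BL} states that $\Var f\le\E|\nabla f|^2$.

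\medskip\noindent
Step 2: Proof of \eqref{conc}. Let $\gamma_n$ be the standard Gaussian measure on
$\mathbb R^n$. For compact sets $E_0,E_1$ at distance at least $t$, the
Pr\'ekopa-Leindler inequality and the parallelogram identity give
\[
\gamma_n\big(\tfrac12(E_0+E_1)\big)^2\ge e^{t^2/4}\gamma_n(E_0)\gamma_n(E_1).
\]
Let $\ell_1,\ell_2,\dots$ be obtained by orthonormalizing, in $L^2(\mu)$, the
evaluations at rational times, and put $\pi_n=(\ell_1,\dots,\ell_n)$. A path
$z\in\cW$ lies in $t\cK$ if and only if $|\pi_nz|\le t$ for all $n$.

Let $B$ be $\cW$ or $B(x,\eps)$, so that $\nu=\mu(\,\cdot\mid B)$. Take compact
sets $G_0\subset G\cap B$ and $G_1\subset B\setminus(G+t\cK)$. By compactness,
$\pi_nG_0$ and $\pi_nG_1$ are at distance at least $t$ for large $n$. The set
$G_2=\frac12(G_0+G_1)$ is compact and contained in $B$, and the sets
$\pi_n^{-1}\pi_nG_2$ decrease to $G_2$. Letting $n\to\infty$ gives
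\[
\mu(B)^2\ge\mu(G_2)^2\ge e^{t^2/4}\mu(G_0)\mu(G_1),
\]
and \eqref{conc} follows by inner regularity.

\medskip\noindent
Step 3: Proof of \eqref{small}. Fix $m\in\mathbb N$ and consider the two choices
\[
a_n=2^{-n\beta-m(\alpha-\beta)}\qquad\text{and}\qquad
a_n=2^{-m\alpha-|n-m|\alpha/2}.
\]
In both cases $2^{n\alpha}a_n$ is at least $2^{-2(m-n)}$ for $n\le m$, and at
least $2^{c(n-m)}$ for $n>m$. Consider the event that, for every $n$, all dyadic
increments of level $n$ of all components of $X$ are at most $a_n$ in absolute
value. By \v Sid\'ak's inequality \cite{LS}, its probability is at least
\[
\prod_{n\ge0}\gamma_1\big(\{u:|u|\le c\,2^{n\alpha}a_n\}\big)^{d2^n}
\ge\exp(-C2^m).
\]
On this event, dyadic chaining gives $|X|_\beta\le C2^{-m(\alpha-\beta)}$ for the
first choice, and $|X|_\infty\le C2^{-m\alpha}$ for the second.

\end{document}
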